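\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ot}{\mathrm{ot}}
\newcommand{\add}{\mathrm{Add}}
\newcommand{\col}{\mathrm{Col}}
\newcommand{\refl}{\mathrm{Refl}}
\newcommand{\restrict}{\upharpoonright}

\begin{document}

\title{Reflection without Approachability at Many Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the consistency strength of having a Suslin tree, the failure of approachability, and stationary reflection at every member of a given set of $\aleph_n$'s, no two of them consecutive. For a finite set it is one Mahlo cardinal for each member. For an infinite set it is infinitely many weakly compact cardinals. Two consecutive members require at least a measurable cardinal.
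\end{abstract}

\maketitle

Harrington and Shelah \cite{HS} showed that a Mahlo cardinal is exactly what is needed to make every stationary subset of $\omega_2 \cap \cof(\omega)$ reflect. Answering a question from \cite{eight}, Gilton and Krueger \cite{GK} obtained from the same hypothesis a model which also has an $\omega_2$-Aronszajn tree and in which approachability fails. Gilton, Levine, and Stejskalov\'a \cite{GLS} extended this to the double successor of any regular $\nu = \nu^{<\nu}$, and made the tree Suslin. These theorems concern one cardinal at a time. For the failure of approachability alone, Mahlo cardinals can handle all of the $\aleph_n$'s together; see Jakob \cite{jakob}. The constructions of Zeman \cite{zeman} and of Friedman and Levine \cite{FL}, which give reflection at several cardinals, start from subcompact and supercompact cardinals. One might hope that the theorem of \cite{GK} holds at any number of cardinals, at the cost of one Mahlo cardinal for each. In this article we determine exactly when that is so below $\aleph_\omega$.

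We first fix some terminology. A set of ordinals $E$ \emph{reflects} at an ordinal $\delta$ of uncountable cofinality if $E \cap \delta$ is stationary in $\delta$. For regular $\tau < \kappa$, $\refl(\kappa,\tau)$ says that every stationary subset of $\kappa \cap \cof(\tau)$ reflects at some $\delta < \kappa$. For regular uncountable $\mu$, the \emph{$\mu$-approachability property} says that there are sets $a_i \subseteq \mu^+$ of size less than $\mu$, for $i < \mu^+$, such that each $\alpha$ in some club of $\mu^+$ has a cofinal subset of order type $\cf(\alpha)$ whose proper initial segments all lie in $\{ a_i : i < \alpha \}$. For regular $\tau < \mu$, let $\Phi(\mu^+,\tau)$ be the conjunction of the following statements:
\begin{itemize}
\item there is a $\mu^+$-Suslin tree;
\item the $\mu$-approachability property fails;
\item $\refl(\mu^+,\sigma)$ holds for every regular $\sigma$ with $\tau \le \sigma < \mu$.
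\end{itemize}
Thus $\Phi(\omega_2,\omega)$ implies the conclusion of \cite{GK}.

\begin{mainthm}
Let $A \subseteq \omega \setminus 2$, and let $k : A \to \omega$ satisfy $k(n) \le n-2$. Write $\Phi_{A,k}$ for the statement that $\Phi(\aleph_n,\aleph_{k(n)})$ holds for all $n \in A$.
\begin{enumerate}
\item Suppose that $A$ has no two consecutive members and $k$ is finite-to-one. If there are $|A|$ Mahlo cardinals, then $\Phi_{A,k}$ can be forced. Conversely, $\Phi_{A,k}$ implies that there are $|A|$ Mahlo cardinals in $L$.
\item Suppose that $A$ has no two consecutive members and $k$ is not finite-to-one. If there are infinitely many weakly compact cardinals, then $\Phi_{A,k}$ can be forced. Conversely, $\Phi_{A,k}$ implies that there are infinitely many weakly compact cardinals in $L$.
\item If $A$ has two consecutive members, then $\Phi_{A,k}$ implies that there is an inner model with a measurable cardinal.
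\end{enumerate}
\end{mainthm}

The case $k \equiv 0$ gives the statements in the abstract. By (1), Mahlo cardinals also suffice for $\Phi(\aleph_{2n+2},\aleph_{2n})$ to hold for all $n$. The lower bound in (2) uses only reflection: if $0^\sharp$ does not exist and $\tau$ is fixed, then all but finitely many of the cardinals $\kappa$ satisfying $\refl(\kappa,\tau)$ are weakly compact in $L$. So the Harrington--Shelah theorem itself does not extend to infinitely many cardinals. Part (3) is only a lower bound, and we prove no consistency result in that case.

In Section 1, we develop a version of Mitchell forcing \cite{mitchell} in which the Cohen part may be replaced by a club-shooting iteration. This is what allows the construction to be repeated. The analysis follows Abraham \cite{abraham}, and the use of Cohen subsets at inaccessible stages follows \cite{GK}. In Section 2, we build the models, using the method of \cite{HS} and a Suslin tree in the style of Kunen \cite{kunen}; at a single cardinal, reflection and a Suslin tree were combined in \cite{GLS}. Sections 3 and 4 contain the lower bounds for (2) and (3).

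\section{Mitchell forcing over a base}

A poset is \emph{$\mu$-closed} if descending sequences of length less than $\mu$ have lower bounds, and \emph{$\mu$-distributive} if it adds no sequences of ordinals of length less than $\mu$. It is \emph{$\mu$-strategically closed} if, when two players build a descending sequence of length $\mu$, the player in charge of the even and limit stages has a strategy which always lets her move. This property implies $\mu$-distributivity, holds for projections of $\mu$-closed posets, and is preserved by full support iterations \cite{cummings}. A pair of models $W \subseteq W'$ has \emph{$\nu^+$-approximation} if a set of ordinals $e \in W'$ belongs to $W$ whenever $e \cap x \in W$ for all $x \in W$ of size at most $\nu$.

\begin{fact}\label{facts}
Let $\nu < \mu$ be regular cardinals.
\begin{enumerate}
\item (Easton) If $\p$ is $\mu$-c.c.\ and $\U$ is $\mu$-closed, then $\U$ is $\mu$-distributive in $V^\p$.
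\item (Shelah \cite{shelah}) A $\mu$-closed forcing preserves the stationarity of subsets of $\mu^+ \cap \cof(<\!\mu)$.
\item (Hamkins \cite{hamkins}) If $\p$ is atomless of size at most $\nu$ and forces that $\dot \U$ is $\nu^+$-closed, then $V \subseteq V^{\p * \dot \U}$ has $\nu^+$-approximation.
\item (Unger \cite{unger}) If $\p \times \p$ is $\nu^+$-c.c., then $V \subseteq V^\p$ has $\nu^+$-approximation.
\item (See \cite{cummings}) If $\mu^{<\mu} = \mu$, then every separative atomless $\mu$-closed poset of size $\mu$ is forcing equivalent to $\add(\mu,1)$.
\end{enumerate}
\end{fact}

\begin{definition}\label{base}
Let $\nu = \nu^{<\nu}$ be regular. A \emph{$\nu$-iteration} $\langle \B_\xi : \xi \le \theta \rangle$ is given by posets $X_\xi \subseteq H(\nu)$ and $\B_\xi$-names $\dot Y_\xi$ for non-empty atomless suborders of $X_\xi$, as follows. A condition in $\B_\xi$ is a function $b$ whose domain is a subset of $\xi$ of size less than $\nu$, such that for all $\zeta \in \dom(b)$, $b(\zeta) \in X_\zeta$ and $b \restrict \zeta$ forces that $b(\zeta) \in \dot Y_\zeta$. The order is coordinatewise. If $\B = \B_\theta$ is $\nu$-distributive, we call it a \emph{$\nu$-base of length $\theta$}.
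\end{definition}

For example, $\add(\omega,\theta)$ is an $\omega$-base. In any $\nu$-iteration, $\B_\xi$ is a regular suborder of $\B$, and $\B_{\xi+1}$ is equivalent to $\B_\xi * \dot Y_\xi$. Two conditions which agree on their common domain have their union as a lower bound. So $\B$ is $\nu^+$-c.c.\ by the $\Delta$-system lemma.

\begin{lemma}\label{square}
Let $\B$ be a $\nu$-base, let $g$ be generic for $\B_\xi$, and let $W$ be a generic extension of $V[g]$ with the same $\nu$-sequences of ordinals as $V[g]$. Then $(\B/g) \times (\B/g)$ is $\nu^+$-c.c.\ in $W$.
\end{lemma}

\begin{proof}
Two members of $\B/g$ which agree on the part of their common domain outside $\xi$ are compatible in $\B/g$. Indeed, we can replace their restrictions to $\xi$ by a common extension in $g$, and then take the union. Since $\nu^+$ is preserved and $\nu^{<\nu} = \nu$ in $W$, the $\Delta$-system lemma gives the result.
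\end{proof}

For the rest of the section, fix regular cardinals $\nu < \mu < \kappa$ with $\kappa$ inaccessible, and a $\nu$-base $\B$ of length $\kappa$. Let $S$ be the set of inaccessible cardinals in the interval $(\mu,\kappa)$.

We define posets $\M_\xi$ for $\xi \le \kappa$, and $\M_\xi$-names $\dot \q_\xi$, by recursion. The name $\dot \q_\xi$ denotes $\add(\xi,1)$ if $\xi \in S$, and $\col(\mu,\mu+\xi)$ otherwise. Conditions in these posets are functions whose domain is an ordinal. A condition in $\M_\xi$ is a pair $(b,f)$ such that $b \in \B_\xi$, $f$ is a function on a subset of $\xi$ of size less than $\mu$, and each $f(\zeta)$ is a nice $\M_\zeta$-name for a member of $\dot \q_\zeta$. Let $(b',f') \le (b,f)$ if $b' \le b$, $\dom(f) \subseteq \dom(f')$, and
$$
(b' \restrict \zeta, f' \restrict \zeta) \Vdash f'(\zeta) \le f(\zeta) \quad \text{for all } \zeta \in \dom(f).
$$
Let $\M = \M(\B,\mu) := \M_\kappa$. Note that $\M_{\xi+1}$ is equivalent to $\M_\xi * (\dot \q_\xi \times \dot Y_\xi)$. Given a generic filter $G$ on $\M$, we write $G_\xi$, $g_\xi$, and $h_\xi$ for the induced generic filters on $\M_\xi$, $\B_\xi$, and $\q_\xi$.

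The next two lemmas hold equally for each $\M_\xi$ in place of $\M$, and are proved together by induction on the length. In particular, we may assume that each earlier $\q_\zeta$ is closed under unions of chains of length less than $\mu$.

\begin{lemma}\label{factor}
For $\beta < \kappa$, there is a $\mu$-closed poset $\U$ in $V[G_\beta]$ such that $\M/G_\beta$ is equivalent to a projection of $(\B/g_\beta) \times \U$.
\end{lemma}

\begin{proof}
Let $\U$ be the set of all $f$ such that $(\emptyset,f) \in \M$ and $\dom(f) \cap \beta = \emptyset$. As usual, we identify $\M/G_\beta$ with the set of pairs $(b,f)$ with $b \in \B/g_\beta$ and $f \in \U$, ordered as above but with forcing taken over $V[G_\beta]$. Order $\U$ by letting $f' \le f$ if $(\emptyset,f') \le (\emptyset,f)$.

The identity map from the product to $\M/G_\beta$ preserves order. Suppose that $(b',f') \le (b,f)$ in $\M/G_\beta$. For $\zeta \in \dom(f')$, let $f''(\zeta)$ name $f'(\zeta)$ if $(b' \restrict \zeta, f' \restrict \zeta)$ is in the generic filter, and otherwise name $f(\zeta)$, or $\emptyset$ if this is undefined. Then $f'' \le f$ in $\U$, and an induction on coordinates shows that $(b',f'') \le (b',f')$. So the map is a projection.

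Let $\langle f_i : i < \sigma \rangle \in V[G_\beta]$ be descending in $\U$, where $\sigma < \mu$. By Lemma \ref{basic}(1) for $\M_\beta$, it lies in $V[g_\beta]$. By the $\nu^+$-c.c., some $d \subseteq [\beta,\kappa)$ in $V$ of size less than $\mu$ contains all of the domains. Using an $\M_\beta$-name for the sequence, define in $V$ a function $f$ on $d$ as follows: $f(\zeta)$ names the union of the interpretations of those $f_i(\zeta)$ which are defined, if this union is in $\q_\zeta$, and names $\emptyset$ otherwise. If $f \restrict \zeta \le f_i \restrict \zeta$ for all $i$, then $(\emptyset, f \restrict \zeta)$ forces over $V[G_\beta]$ that the $f_i(\zeta)$ form a chain, and hence that $f(\zeta)$ extends each of them. By induction on $\zeta$, $f$ is a lower bound.
\end{proof}

\begin{lemma}\label{basic}
\begin{enumerate}
\item Every sequence of ordinals of length less than $\mu$ in $V[G]$ lies in $V[g_\kappa]$. Hence $\M$ is $\nu$-distributive and preserves cardinals and cofinalities up to $\mu$, and $\cof(<\!\mu)$ is the same in $V$ and in $V[G]$.
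\item For $\alpha \in S \cup \{ \kappa \}$, $\M_\alpha$ is $\alpha$-c.c., has size $\alpha$, and forces that $\alpha = \mu^+ = \alpha^{<\alpha}$.
\item If $\tau \le \mu$ is regular and $\B$ is $\tau$-strategically closed, then so is $\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from Fact \ref{facts}(1) and the case $\beta = 0$ of Lemma \ref{factor}. For (2), we have $|\M_\xi| < \alpha$ for $\xi < \alpha$, and supports have size less than $\mu$, so the $\Delta$-system lemma gives the chain condition. The collapses make $\alpha$ equal to $\mu^+$, and counting nice names gives $\alpha^{<\alpha} = \alpha$. For (3), follow the strategy on the first coordinate, and at limit stages take names for unions on the second.
\end{proof}

In particular, every member of $S$ has cofinality $\mu$ in $V[G]$.

\begin{proposition}\label{tail}
Let $\alpha \in S$.
\begin{enumerate}
\item Every stationary subset of $\alpha \cap \cof(<\!\mu)$ in $V[G_\alpha][h_\alpha]$ remains stationary in $V[G]$.
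\item In $V[G]$ there is no cofinal $e \subseteq \alpha$ of order type $\mu$ whose proper initial segments all lie in $V[G_\alpha]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W_1 := V[G_\alpha][h_\alpha]$, in which $\alpha = \mu^+$. Then $V[G_{\alpha+1}] = W_1[y]$, where $y$ is generic for the atomless poset $Y_\alpha$ of size at most $\nu$. By Lemma \ref{factor} with $\beta = \alpha+1$, there are further generic extensions
$$
W_1[y] \subseteq W_2 \subseteq W_3 \quad \text{with} \quad V[G] \subseteq W_3,
$$
the first by a $\mu$-closed poset and the second by $\B/g_{\alpha+1}$. The model $W_2$ has the same $\nu$-sequences as $V[g_{\alpha+1}]$. So by Lemma \ref{square}, the square of $\B/g_{\alpha+1}$ is $\nu^+$-c.c.\ in $W_2$.

(1) The set is stationary in $W_1[y]$ because $Y_\alpha$ is small, and then in $W_2$ by Fact \ref{facts}(2). In $W_2$ the cofinality of $\alpha$ is at least $\mu$, so by the chain condition the set is stationary in $W_3$. Hence it is stationary in $V[G]$.

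(2) Suppose that $e$ is such a set. Since $\mu$ is regular in $W_3$, any set $x$ of size at most $\nu$ satisfies $e \cap x = (e \cap \gamma) \cap x$ for some $\gamma < \alpha$. Both $W_2 \subseteq W_3$ and $W_1 \subseteq W_2$ have $\nu^+$-approximation, by Fact \ref{facts}(4) and (3). Therefore $e \in W_2$, and then $e \in W_1$. This contradicts the regularity of $\alpha$ in $W_1$.
\end{proof}

\begin{corollary}\label{notap}
The $\mu$-approachability property fails in any $\kappa$-distributive extension of $V[G]$ in which $S$ is stationary.
\end{corollary}

\begin{proof}
Suppose that $\langle a_i : i < \kappa \rangle$ and a club $C$ witness the property. Each $a_i$ is in $V[G]$, and so by the $\kappa$-c.c.\ is in $V[G_\beta]$ for some $\beta < \kappa$. Choose $\alpha \in S \cap C$ such that $a_i \in V[G_\alpha]$ for all $i < \alpha$. The cofinal subset of $\alpha$ provided by approachability is in $V[G]$ by distributivity, contrary to Proposition \ref{tail}(2).
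\end{proof}

\section{The main construction}

We keep the notation of Section 1, and assume that $\kappa$ is Mahlo. Fix regular cardinals $\tau < \mu$ and $\theta > \kappa$ with $\theta^\kappa = \theta$. In the first part of this section we define in $V[G]$ a $\kappa$-base $\A$ of length $\theta$ which forces $\Phi(\kappa,\tau)$. In the second part we use $\A$ as the base of the next Mitchell forcing.

Work in $V[G]$. Write $s =^* t$ if $s$ and $t$ are functions from the same ordinal into $2$ which differ at only finitely many places. For a finite set $x \subseteq \dom(t)$, let $t^x$ be the result of changing the values of $t$ on $x$.

Let $X_0 = Y_0$ be the poset of sequences $\langle s_\gamma : \gamma \le \delta \rangle$ such that $\delta < \kappa$, $s_\gamma : \gamma \to 2$, and $s_\gamma \restrict \beta =^* s_\beta$ for $\beta < \gamma$. It is ordered by end-extension. Any condition can be lengthened arbitrarily by padding its last term with zeros. The generic sequence determines the tree
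$$
T := \{ t : t =^* s_\gamma \text{ for some } \gamma < \kappa \},
$$
which has height $\kappa$ and levels of size less than $\kappa$. Every node of $T$ splits and has extensions on all higher levels.

For $1 \le \xi < \theta$, let $X_\xi$ be the poset of non-empty closed bounded subsets of $\kappa$, ordered by end-extension. We consider $\kappa$-iterations $\langle \A_\xi : \xi \le \theta \rangle$ with these posets, in which for $\xi \ge 1$:
\begin{itemize}
\item $\dot E_\xi$ is an $\A_\xi$-name for a subset of $\kappa \cap \cof([\tau,\mu))^{V[G]}$ such that $\dot E_\xi \cap \alpha$ is forced to be non-stationary in $\alpha$ for all $\alpha \in S$;
\item $\dot Y_\xi$ names the set of members of $X_\xi$ which are disjoint from $\dot E_\xi$.
\end{itemize}
Fix any such iteration, and let $\A := \A_\theta$.

For $1 \le \beta \le \theta$, let $\A^*_\beta$ consist of the pairs $(p,t)$ such that $p \in \A_\beta$, $0 \in \dom(p)$, and $t =^* s$, where $s$ is the last term of $p(0)$. Let $(p',t') \le (p,t)$ if $p' \le p$ and $t \subseteq t'$. This poset is separative and atomless, and is dense in $\A_\beta * \dot T$. If $p' \le p$, then $t$ extends to some $t'$ with $(p',t') \in \A^*_\beta$. So $(p,t) \mapsto p$ is a projection, and $(p,t)$ and $p$ force the same statements about the extension by $\A_\beta$.

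Let $F \subseteq \A^*_\beta$ be directed and of size less than $\kappa$. We define its \emph{limit} $(r,t)$ as follows. The function $t$ is the union of the second coordinates, and $\dom(r)$ is the union of the domains of the first coordinates $p$. The sequence $r(0)$ is the union of the sequences $p(0)$, followed by $t$ if this union has no last term. For $\xi \ge 1$, $r(\xi)$ is the closure of the union of the sets $p(\xi)$. Clearly $(r \restrict 1, t) \in \A^*_1$. By induction on coordinates, $(r,t)$ is a lower bound of $F$, provided that at each step $\xi \ge 1$ in $\dom(r)$,
\begin{equation}\tag{$*$}
(r \restrict \xi, t) \Vdash \max(r(\xi)) \notin \dot E_\xi.
\end{equation}
This is automatic if $|F| < \tau$, since a new maximum then has cofinality less than $\tau$. It follows that $\A^*_\theta$ is $\tau$-closed and $\A$ is $\tau$-strategically closed. If every $\dot E_\xi$ is empty, then in the same way $\A^*_\theta$ is $\kappa$-closed and $\A$ is $\kappa$-strategically closed.

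\bigskip

In $V$, fix an $\M$-name for the whole iteration and a large regular cardinal $\chi$. Call $N \prec H(\chi)$ in $V$ \emph{suitable} if it contains $\mu$, $\M$, and this name, and $\alpha := N \cap \kappa$ satisfies $\alpha \in S$, $|N| = \alpha$, and $N^{<\alpha} \subseteq N$. Since $\kappa$ is Mahlo, every member of $H(\chi)$ belongs to a suitable model.

Let $N$ be suitable. As $\M$ is $\kappa$-c.c., $N[G] \cap V = N$. The transitive collapse $\pi$ of $N[G]$ maps it onto $\overline N[G_\alpha]$, where $\overline N$ is the transitive collapse of $N$. As $\M_\alpha$ is $\alpha$-c.c., $\overline N[G_\alpha]$ is closed under sequences of length less than $\alpha$ in $V[G_\alpha]$. The map $\pi$ fixes every member of $N[G] \cap H(\kappa)^{V[G]}$, and any set in $N[G]$ of size less than $\kappa$ is a subset of $N[G]$.

\begin{lemma}\label{master}
Let $N$ be suitable and let $\beta \in N$, where $1 \le \beta \le \theta$. Suppose that $\pi(\A^*_\beta)$ has an $\alpha$-closed dense subset in $V[G_\alpha]$. Then each $q \in \pi(\A^*_\beta)$ belongs to a $V[G_\alpha]$-generic filter $K$ on $\pi(\A^*_\beta)$ such that:
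\begin{enumerate}
\item $V[G_\alpha][K] = V[G_\alpha][h_\alpha]$;
\item the limit $(r,t)$ of $\pi^{-1}[K]$ is a lower bound of $\pi^{-1}[K]$ in $\A^*_\beta$;
\item $(r,t)$ lies in every dense open subset of $\A^*_\beta$ which belongs to $N[G]$, and $t : \alpha \to 2$ is the last term of $r(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fact \ref{facts}(5), the part of $\pi(\A^*_\beta)$ below $q$ is equivalent to $\add(\alpha,1)$ in $V[G_\alpha]$. So $h_\alpha$ yields a filter $K$ as in (1). The set $\pi^{-1}[K]$ is in $V[G]$, is directed, has size less than $\kappa$, and meets every dense subset of $\A^*_\beta$ in $N[G]$. By density, $\dom(t) = \alpha$, $t$ is the last term of $r(0)$, and $\max(r(\xi)) = \alpha$ for all $\xi \ge 1$ in $\dom(r)$. Since $\alpha$ has cofinality $\mu$ in $V[G]$, $(*)$ holds. This proves (2) and (3).
\end{proof}

\begin{proposition}\label{induction}
Let $1 \le \beta \le \theta$.
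\begin{enumerate}
\item For every suitable $N$ with $\beta \in N$, $\pi(\A^*_\beta)$ has an $\alpha$-closed dense subset in $V[G_\alpha]$.
\item $\A_\beta$ is $\kappa$-distributive, preserves the stationarity of $S$, and forces that $\dot T$ is a $\kappa$-Suslin tree.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on $\beta$. Fix a suitable $N$ containing $\beta$.

We first claim that for every non-zero $\gamma \in N \cap \beta$, $\pi(\A^*_\gamma)$ forces over $V[G_\alpha]$ that $\pi(\dot E_\gamma)$ is non-stationary in $\alpha$. Let $q \in \pi(\A^*_\gamma)$. By the inductive hypothesis, Lemma \ref{master} applies to $\gamma$ and gives $K$ and $(r,t)$. Let $E^*$ be the interpretation of $\pi(\dot E_\gamma)$ by $K$. For each $\zeta < \alpha$, some member of $\pi^{-1}[K]$ decides whether $\zeta \in \dot E_\gamma$, and by elementarity it agrees with $E^*$. So $r$ forces that $\dot E_\gamma \cap \alpha = E^*$, and hence that $E^*$ is non-stationary in $\alpha$. Since $\A_\gamma$ is $\kappa$-distributive, $E^*$ is non-stationary in $V[G]$. By Proposition \ref{tail}(1), it is non-stationary in $V[G_\alpha][h_\alpha] = V[G_\alpha][K]$. As $q$ was arbitrary, the claim follows.

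Now work in $V[G_\alpha]$. For $1 \le \xi \le \pi(\beta)$, write $\overline \A_\xi$ for $\pi(\A^*_{\pi^{-1}(\xi)})$. For $1 \le \xi < \pi(\beta)$, use the claim to fix an $\overline \A_\xi$-name $\dot C_\xi$ for a club of $\alpha$ disjoint from $\pi(\dot E_{\pi^{-1}(\xi)})$. Define
$$
D_\xi := \{ (p,t) \in \overline \A_\xi : (p \restrict \zeta, t) \Vdash \max(p(\zeta)) \in \dot C_\zeta \text{ for all non-zero } \zeta \in \dom(p) \}.
$$
The limit $(r,t)$ of a descending sequence in $D_\xi$ of length less than $\alpha$ belongs to $\overline N[G_\alpha]$, by the closure of this model. Inductively, $(r \restrict \zeta,t)$ forces that $\max(r(\zeta))$ is a supremum of members of $\dot C_\zeta$, and so is in $\dot C_\zeta$. Thus $(*)$ holds for the collapsed iteration, and $(r,t) \in D_\xi$. So $D_\xi$ is $\alpha$-closed.

We show by induction on $\xi$ that $D_\xi$ is dense in $\overline \A_\xi$. For $\xi = 1$ this is trivial. Let $(p,t) \in \overline \A_\xi$, where $\xi > 1$. By the inductive hypothesis we may assume that $\dom(p)$ is not contained in any smaller ordinal. If $\xi = \zeta+1$, extend $(p \restrict \zeta,t)$ to a member of $D_\zeta$ which forces some particular $\delta > \max(p(\zeta))$ into $\dot C_\zeta$, and put $p(\zeta) \cup \{ \delta \}$ at coordinate $\zeta$. If $\xi$ is a limit ordinal, then $\cf(\xi) < \alpha$. Fix an increasing continuous sequence $\langle \xi_i : i < \cf(\xi) \rangle$ of non-zero ordinals cofinal in $\xi$. Build a descending sequence of conditions $(p_i,t_i) \in D_{\xi_i}$ below $(p \restrict \xi_i,t)$. At successor steps, extend $(p_i \cup (p \restrict [\xi_i,\xi_{i+1})), t_i)$ into $D_{\xi_{i+1}}$, and at limit steps take limits. The limit of the whole sequence is in $D_\xi$ and below $(p,t)$. This proves (1).

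For (2), work in $V[G]$ and let $p \in \A_\beta$. Suppose that we are given a sequence of $\mu$ dense open subsets of $\A_\beta$, a name $\dot C$ for a club of $\kappa$, and a name $\dot Z$ for a maximal antichain of $\dot T$. Choose a suitable $N$ such that $\beta$, $p$, and these objects are in $N[G]$. By (1), Lemma \ref{master} gives a condition $(r,t)$ with $r \le p$. Then $r$ lies in each of the dense open sets. It forces that $\dot C$ is unbounded in $\alpha$, and so that $\alpha \in \dot C \cap S$.

For a finite set $x \subseteq \alpha$, consider the set of $(q,u) \in \A^*_\beta$ such that $x \subseteq \dom(u)$ and $q$ forces that $u^x$ extends a member of $\dot Z$. It is open and belongs to $N[G]$. It is also dense. For given $(q,u)$ with $x \subseteq \dom(u)$, we can find $(q',v) \le (q,u^x)$ such that $q'$ forces that $v$ extends a member of $\dot Z$, and then $(q',v^x) \le (q,u)$ is in the set. So $(r,t)$ lies in all of these sets. But $r$ forces that the nodes on level $\alpha$ of $\dot T$ are exactly the functions $t^x$. Hence $r$ forces that $\dot Z$ has no members above level $\alpha$. So $\dot T$ is forced to be $\kappa$-c.c., and since its nodes split, it is Suslin.
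\end{proof}

Thus $\A$ is a $\kappa$-base. By Corollary \ref{notap}, it forces the first two clauses of $\Phi(\kappa,\tau)$. It remains to choose the names $\dot E_\xi$ so as to obtain reflection.

\begin{proposition}\label{mahlo}
In $V[G]$ there is a $\tau$-strategically closed $\kappa$-base of length $\theta$ which forces $\Phi(\kappa,\tau)$.
\end{proposition}

\begin{proof}
The iteration is $\kappa^+$-c.c.\ and $\theta^\kappa = \theta$. So by the usual bookkeeping we can arrange that each nice name $\dot E$ for a subset of $\kappa \cap \cof([\tau,\mu))$ is considered at a stage $\xi$ at which it is an $\A_\xi$-name. Let $\dot E_\xi$ name $\dot E$ if $\dot E$ reflects at no member of $S$, and name $\emptyset$ otherwise. Suppose that in the final model such a set $E$ reflects at no member of $S$. The clubs which witness this are in $V[G]$ by distributivity. So $E = E_\xi$ for the appropriate $\xi$, and coordinate $\xi$ adds a club disjoint from $E$.
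\end{proof}

\begin{proposition}\label{wc}
If $\kappa$ is weakly compact in $V$, then in $V[G]$ there is a $\kappa$-strategically closed $\kappa$-base of length $\theta$ which forces $\Phi(\kappa,\omega)$.
\end{proposition}

\begin{proof}
Let every $\dot E_\xi$ be empty. We must show that $\A$ forces every stationary subset of $\kappa \cap \cof(<\!\mu)$ to reflect. Forcing further with the Suslin tree preserves stationary subsets of $\kappa$, so it is enough to prove this for $\A^*_\theta$. This poset is a $\kappa$-closed product of $\A^*_1$ and the posets $X_\xi$. Any subset of $\kappa$ which it adds is added by a subproduct of at most $\kappa$ factors, which is equivalent to $\add(\kappa,1)$ by Fact \ref{facts}(5), and the other factors add no bounded subsets of $\kappa$. So it suffices to treat $\p := \M * \add(\kappa,1)$.

Using names of size less than $\kappa$ in the second coordinate, we may assume that $\p \subseteq V_\kappa$ and that $\p \cap V_\alpha$ is dense in $\M_\alpha * \add(\alpha,1)$ for $\alpha \in S$. Suppose that $p \in \p$ forces that $\dot E$ is a stationary subset of $\kappa \cap \cof(<\!\mu)$, where $\dot E$ consists of pairs $(\check \zeta,q)$ with $q \in \p$. That $p$ forces $\dot E$ to be stationary is a $\Pi^1_1$ statement over $V_\kappa$. So there is $\alpha \in S$ such that $p \in V_\alpha$ and $p$ forces in $\p \cap V_\alpha$ that $\dot E \cap V_\alpha$ is stationary in $\alpha$.

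Take a generic filter $G$ on $\M$ with $p \in G_\alpha * h_\alpha$, and let $E^*$ be the interpretation of $\dot E \cap V_\alpha$ by $G_\alpha * h_\alpha$. Now $\bigcup h_\alpha$ is a condition in $\add(\kappa,1)^{V[G]}$. Let $H$ be a generic filter containing it. Then $G * H$ includes $(G_\alpha * h_\alpha) \cap V_\alpha$. So it contains $p$, and $E^* \subseteq \dot E^{G*H}$. By Proposition \ref{tail}(1), $E^*$ is stationary in $\alpha$ in $V[G]$, and hence in $V[G][H]$. Thus $p$ does not force that $\dot E$ fails to reflect.
\end{proof}

We now iterate. The result is not restricted to cardinals below $\aleph_\omega$.

\begin{thm}\label{iterate}
Let $\ell \le \omega$, and let $\omega = \kappa_{-1} < \mu_0 < \kappa_0 < \mu_1 < \kappa_1 < \cdots$ be regular cardinals, indexed by $i < \ell$. For $i < \ell$, let $\tau_i < \mu_i$ be a regular cardinal in one of the intervals $[\kappa_{j-1},\mu_j]$. Assume one of the following:
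\begin{enumerate}
\item each $\kappa_i$ is Mahlo, and either $\ell < \omega$ or the $\tau_i$ converge to $\sup_i \kappa_i$;
\item each $\kappa_i$ is weakly compact.
\end{enumerate}
Then there is a forcing extension which preserves the cardinals in the intervals $[\kappa_{i-1},\mu_i]$, and in which $\kappa_i = \mu_i^+$ and $\Phi(\kappa_i,\tau_i)$ hold for all $i < \ell$.
\end{thm}

\begin{proof}
Let $\A^{-1} := \add(\omega,\kappa_0)$ and $V_{-1} := V$. Suppose that in $V_{i-1}$ we have a $\kappa_{i-1}$-base $\A^{i-1}$ of length $\kappa_i$. Let $V_i$ be the extension of $V_{i-1}$ by $\M^i := \M(\A^{i-1},\mu_i)$. The model $V_{i-1}$ is an extension of $V$ by a forcing of size less than $\kappa_i$, so $\kappa_i$ retains its large cardinal property there. Let $\A^i \in V_i$ be the $\kappa_i$-base given by Proposition \ref{mahlo} in case (1), and by Proposition \ref{wc} in case (2). Its length is $\kappa_{i+1}$ if $i+1 < \ell$, and $(2^{\kappa_i})^+$ otherwise. We force with the full support iteration of the posets $\M^i$, followed by $\A^{\ell-1}$ if $\ell$ is finite.

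The final model contains an extension $V'_i$ of $V_i$ by $\A^i$, and $\Phi(\kappa_i,\tau_i)$ holds in $V'_i$. This statement depends only on the subsets of $\kappa_i$. So it suffices to show that the final model has the same $\kappa_i$-sequences of ordinals as $V'_i$. This also gives the assertions about cardinals, by Lemma \ref{basic}.

We may assume that $i+1 < \ell$. By Lemma \ref{basic}(1), $V_{i+1}$ has the same $\kappa_i$-sequences as $V'_i$, since $\mu_{i+1} > \kappa_i$. For $j > i+1$, $\M^j$ is $\kappa_{j-1}$-distributive, and so adds no $\kappa_i$-sequences. If $\ell$ is finite and $i < \ell - 1$, neither does $\A^{\ell-1}$, and we are done. If $\ell = \omega$, then in either case $\A^{j-1}$ is $\mu_{i+1}$-strategically closed for all large $j$. By Lemma \ref{basic}(3), so is $\M^j$. Hence some tail of the iteration is $\mu_{i+1}$-strategically closed, and adds no $\kappa_i$-sequences.
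\end{proof}

To obtain the models in parts (1) and (2) of the Main Theorem, enumerate $A$ as $n_0 < n_1 < \cdots$ and put $n_{-1} := 0$. Let $\mu_i$ be the $(n_i - n_{i-1} - 1)$-th successor of $\kappa_{i-1}$. Then $\mu_i > \kappa_{i-1}$, because $n_0 \ge 2$ and $A$ has no consecutive members, and $\kappa_i$ becomes $\aleph_{n_i}$. Let $\tau_i$ be the cardinal which becomes $\aleph_{k(n_i)}$. If $A$ is infinite and $k$ is finite-to-one, then the $\tau_i$ converge to $\sup_i \kappa_i$. So Theorem \ref{iterate} applies in both cases.

The converse in part (1) is known. For regular $\mu$, the failure of $\mu$-approachability implies the failure of $\Box_\mu$, and hence that $\mu^+$ is Mahlo in $L$ \cite{jensen}.

\section{Infinitely many cardinals}

In case (1) of Theorem \ref{iterate}, we needed the cofinalities $\tau_i$ to grow in order to control the tails of the iteration. We now show that this cannot be avoided.

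\begin{thm}\label{finite}
Assume that $0^\sharp$ does not exist, and let $\tau$ be a regular cardinal. Then all but finitely many of the regular cardinals $\kappa > \tau$ which satisfy $\refl(\kappa,\tau)$ are weakly compact in $L$.
\end{thm}

The sets used in the proof are modelled on Jensen's non-reflecting sets in $L$ \cite{jensen}. The idea of reading off information at infinitely many cardinals from a single collapsing structure comes from Donder, Jensen, and Stanley \cite{DJS} and from the work of Foreman and Magidor \cite{FM} on mutual stationarity in $L$.

We use two theorems of Jensen; see \cite{devlin}.
\begin{itemize}
\item \emph{Covering.} If $0^\sharp$ does not exist, then every set of ordinals $x$ is contained in some $y \in L$ with $|y| \le |x| + \omega_1$. Consequently, $(\lambda^+)^L = \lambda^+$ for every singular cardinal $\lambda$.
\item \emph{Global square.} There are clubs $C_\delta \subseteq \delta$, for the limit ordinals $\delta$ which are singular in $L$, such that $\ot(C_\delta) < \delta$, and whenever $\gamma < \delta$ is a limit point of $C_\delta$, $\gamma$ is singular in $L$ and $C_\gamma = C_\delta \cap \gamma$.
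\end{itemize}

\begin{lemma}\label{thin}
Assume $\refl(\kappa,\tau)$. Then every stationary set $E \subseteq \kappa \cap \cof(\tau)$ of $L$-singular ordinals reflects at some $\delta < \kappa$ which is regular in $L$. In particular, $\kappa$ is inaccessible in $L$.
\end{lemma}

\begin{proof}
By Fodor's lemma, $\ot(C_\gamma)$ is constant for $\gamma$ in a stationary set $E' \subseteq E$. If $\delta$ is singular in $L$, then at most one limit point of $C_\delta$ below $\delta$ is in $E'$. So any point at which $E'$ reflects is regular in $L$. If $\kappa = (\lambda^+)^L$, then $E = (\lambda,\kappa) \cap \cof(\tau)$ gives a contradiction.
\end{proof}

We index the $J$-hierarchy by limit ordinals, as in \cite{SZ}. So $J_\rho \cap \mathrm{Ord} = \rho$ and $J_\rho = \bigcup_{\xi < \rho} S_\xi$, where the $S_\xi$ are the levels of Jensen's auxiliary hierarchy. Say that $\delta$ is \emph{singular in $J_\gamma$} if for some $\nu < \delta$, $J_\gamma$ contains a partial map from $\omega \times \nu^{<\omega}$ onto an unbounded subset of $\delta$.

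Suppose that in $L$, $\kappa$ is inaccessible and not weakly compact. Let $T_\kappa$ be the $<_L$-least downwards closed subtree of $(2^{<\kappa})^L$ of height $\kappa$ which has no cofinal branch in $L$. Call a limit ordinal $\delta$ with $\omega < \delta < \kappa$ \emph{good} if there is $\gamma > \delta$ such that $\delta$ is not singular in $J_\gamma$, and $J_\gamma$ contains a function $t : \delta \to 2$ whose proper initial segments are all in $T_\kappa$. Let $E_\kappa$ be the set of limit ordinals in $(\omega,\kappa)$ which are not good.

\begin{lemma}\label{good}
If $\refl(\kappa,\tau)$ holds, then $E_\kappa \cap \cof(\tau)$ is non-stationary.
\end{lemma}

\begin{proof}
Let $\delta < \kappa$ be regular and uncountable in $L$, and let $t \in T_\kappa$ have length $\delta$. Then $t$ and $\gamma := (\delta^+)^L$ witness that $\delta$ is good. In $L$ there is a club of $\bar \delta < \delta$ of the form $X \cap \delta$, where $t \in X \prec J_\gamma$. The transitive collapse of such an $X$ is a level of the $J$-hierarchy which contains $t \restrict \bar \delta$ and in which $\bar \delta$ is not singular. So $\bar \delta$ is good. Thus $E_\kappa$ consists of $L$-singular ordinals and reflects at no $L$-regular ordinal below $\kappa$. Now apply Lemma \ref{thin}.
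\end{proof}

We will show that infinitely many of the sets $E_\kappa \cap \cof(\tau)$ cannot all be non-stationary. This requires some basic fine structure; see \cite{jensen}, \cite[Chapter VI]{devlin}, or \cite{SZ}.

Let $M = (J_\rho,\in,R)$ be amenable and let $p \in J_\rho$. The canonical $\Sigma_1$ Skolem function of $M$ has a $\Sigma_1$ definition which is the same for all amenable structures. For $\xi \le \rho$, let $h^\xi$ be the part of this function whose arguments, values, and existential witnesses lie in $S_\xi$. These functions increase continuously with $\xi$, and $h^\xi \in J_\rho$ for $\xi < \rho$. Put
$$
H_\xi(\gamma) := \{ h^\xi(j,\langle x,p \rangle) : j < \omega, \ x \in \gamma^{<\omega} \}.
$$
Suppose that $\eta \le \rho$ is a limit ordinal, $p \in J_\eta$, and $M | \eta := (J_\eta,\in,R \cap J_\eta)$ is amenable. Then $h^\eta$ is the Skolem function of $M | \eta$. So for $\gamma \le \eta$, $H_\eta(\gamma)$ is a $\Sigma_1$-elementary substructure of $M | \eta$ which includes $\gamma \cup \{ p \}$.

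\begin{fact}[Jensen]\label{fine}
Let $\lambda$ be an infinite cardinal of $L$, and suppose that $\lambda < \alpha < (\lambda^+)^L$ and $J_\alpha \prec J_{(\lambda^+)^L}$. Then there are $\beta \ge \rho \ge \alpha$, an amenable structure $M = (J_\rho,\in,R)$, and $p \in J_\rho$ such that:
\begin{enumerate}
\item every subset of $\lambda$ in $J_\rho$ is in $J_\alpha$, and no function in $J_\rho$ maps a subset of $\lambda$ cofinally into $\alpha$;
\item $H_\rho(\lambda) = J_\rho$, and this remains true if $p$ is replaced by $\langle p,w \rangle$ for any $w \in J_\rho$;
\item if $\overline M = (J_{\bar \rho},\in,\overline R)$ is amenable and $\sigma : \overline M \to M$ is $\Sigma_0$-elementary, then there is $\bar \beta \ge \bar \rho$ such that $\overline M$ is definable over $J_{\bar \beta}$ and $\sigma$ extends to a $\Sigma_0$-elementary map $\tilde \sigma : J_{\bar \beta} \to J_\beta$.
\end{enumerate}
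\end{fact}

This is the setting of the proof of $\Box_\lambda$. The ordinal $\beta$ is least such that $\alpha$ is definably singularized over $J_\beta$, and $M$ is the last reduct of $J_\beta$ whose height is greater than $\lambda$. Clause (2) is soundness, and clause (3) is the downward extension of embeddings lemma.

\begin{proof}[Proof of Theorem \ref{finite}]
Suppose that $\langle \kappa_n : n < \omega \rangle$ is an increasing sequence of regular cardinals above $\tau^+$ and $\omega_2$, each satisfying $\refl(\kappa_n,\tau)$, and none weakly compact in $L$. Let $\lambda$ be their supremum. By Lemmas \ref{thin} and \ref{good}, each $\kappa_n$ is inaccessible in $L$, and there are clubs $D_n \subseteq \kappa_n$ disjoint from $E_{\kappa_n} \cap \cof(\tau)$.

By covering, fix $Z \subseteq (\omega_2,\lambda)$ in $L$ of order type less than $\omega_2$ which contains every $\kappa_n$. We may assume that each $\kappa \in Z$ is inaccessible and not weakly compact in $L$. For $\kappa \in Z$, let
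$$
\nu_\kappa := \sup((Z \cap \kappa) \cup \{ \omega_2 \}),
$$
which is less than $\kappa$. Let $w \in L$ list the triples $(\kappa,\nu_\kappa,T_\kappa)$, for $\kappa \in Z$, in increasing order.

Let $\mathcal F := (\prod_{\kappa \in Z} \kappa)^L$. For each $f \in \mathcal F$ there is $f^+ \in \mathcal F$ such that
$$
D_n \cap (f(\kappa_n), f^+(\kappa_n)) \ne \emptyset \quad \text{for all } n.
$$
Namely, cover the set $\{ \min(D_n \setminus (f(\kappa_n)+1)) : n < \omega \}$ by a set of ordinals $y \in L$ of size at most $\omega_1$, and let $f^+(\kappa) := \sup(y \cap \kappa) + 1$.

Since $\lambda^+ = (\lambda^+)^L$, we can choose $\alpha < \lambda^+$ of cofinality $\tau^+$ such that $w \in J_\alpha \prec J_{\lambda^+}$ and $\mathcal F \cap J_\alpha$ is closed under $f \mapsto f^+$. Take $\beta$, $\rho$, $M$, and $p$ as in Fact \ref{fine}, with $w$ a coordinate of $p$. By clauses (1) and (2), the ordinals $\sup(\alpha \cap H_\xi(\lambda))$, for $\xi < \rho$, form a non-decreasing sequence which lies below $\alpha$ and is cofinal in it. Hence $\cf(\rho) = \tau^+$.

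For $\xi < \rho$ and $\kappa \in Z$, define
$$
f_\xi(\kappa) := \sup(\kappa \cap H_\xi(\nu_\kappa)).
$$
This is less than $\kappa$, since $\kappa$ is regular in $L$. The set of triples $(j,x,y)$ in $\omega \times \lambda^{<\omega} \times \lambda$ with $h^\xi(j,\langle x,p \rangle) = y$ is in $J_\rho$, and hence by clause (1) is in $J_\alpha$. So $f_\xi \in \mathcal F \cap J_\alpha$, and therefore $f_\xi^+ \in J_\alpha$.

Using clause (2), choose an increasing sequence $\langle \xi_i : i < \tau^+ \rangle$ below $\rho$, and integers $n_i$, such that $p \in S_{\xi_0}$ and
$$
h^{\xi_i}, \ R \cap S_{\xi_i}, \ f^+_{\xi_i} \ \in \ H_{\xi_{i+1}}(\kappa_{n_i}).
$$
Some integer $m$ equals $n_i$ for unboundedly many $i$. Let $I$ consist of the first $\tau$ such $i$, and let $\eta := \sup_{i \in I} \xi_i$. Then $\eta < \rho$, and $M | \eta$ is amenable because $R \cap S_{\xi_i} \in J_\eta$ for all $i \in I$. Put
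$$
\kappa := \kappa_{m+1}, \quad \nu := \nu_\kappa, \quad X := H_\eta(\nu), \quad \delta := \sup(X \cap \kappa).
$$
We will show that $\delta \in D_{m+1} \cap \cof(\tau) \cap E_\kappa$, which is a contradiction.

Since $\nu \ge \kappa_m$, $X$ contains $h^{\xi_i}$ and $f^+_{\xi_i}$ for all $i \in I$. It also contains $w$, whose length is less than $\nu$, and hence it contains $\kappa$, $\nu$, and $T_\kappa$. In particular, $\nu < \delta$. Now $\delta$ is the supremum of the non-decreasing sequence $\langle f_{\xi_i}(\kappa) : i \in I \rangle$, so $\delta < \kappa$. For each $i \in I$, we have $f^+_{\xi_i}(\kappa) \in X \cap \kappa$, so there is a member of $D_{m+1}$ strictly between $f_{\xi_i}(\kappa)$ and $\delta$. It follows that $\cf(\delta) = \tau$ and $\delta \in D_{m+1}$.

Let $Y := H_\eta(\delta)$. We claim that $Y \cap \kappa = \delta$. Any $y \in Y \cap \kappa$ belongs to $H_{\xi_i}(\gamma)$ for some $i \in I$ and $\gamma \in X \cap \kappa$. The ordinal $\sup(\kappa \cap H_{\xi_i}(\gamma))$ is less than $\kappa$, as $\kappa$ is regular in $L$. It is $\Sigma_0$-definable from $h^{\xi_i}$, $\gamma$, $\kappa$, and $p$, so it belongs to $X$. Hence it is less than $\delta$, and so is $y$.

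Let $\sigma : \overline M \to M | \eta$ be the inverse of the transitive collapse of $Y$. By condensation, $\overline M$ is an amenable structure of the form $(J_{\bar \rho},\in,\overline R)$. The map $\sigma$ is $\Sigma_1$-elementary into $M | \eta$, and so is $\Sigma_0$-elementary into $M$. It is the identity on $\delta$, and $\sigma(\delta) = \kappa$. Let $\bar \beta$ and $\tilde \sigma$ be given by clause (3). The Skolem function of $\overline M$, applied with the parameter $\sigma^{-1}(p)$, gives a partial map from $\omega \times \nu^{<\omega}$ onto $X \cap \kappa$. This map is definable over $J_{\bar \beta}$. So $\delta$ is singular in $J_{\bar \beta + \omega}$.

Suppose that $\delta$ is good, as witnessed by $\gamma$ and $t$. Then $\gamma \le \bar \beta$, so $t \in J_{\bar \beta}$. Let $\overline T := \sigma^{-1}(T_\kappa)$. For $\zeta < \delta$ we have $\tilde \sigma(t \restrict \zeta) = t \restrict \zeta \in T_\kappa$, and so $t \restrict \zeta \in \overline T$. Thus $t$ is a function on $\delta$ whose proper initial segments are in $\overline T$. This is a $\Sigma_0$ statement. So $\tilde \sigma(t) \in L$ is a function on $\kappa$ whose proper initial segments are in $T_\kappa$, contrary to the choice of $T_\kappa$. Hence $\delta \in E_\kappa$.
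\end{proof}

The converse in part (2) of the Main Theorem follows. If $k$ takes the value $j$ infinitely often, then $\Phi_{A,k}$ implies $\refl(\aleph_n,\aleph_j)$ for infinitely many $n$. If $0^\sharp$ does not exist, then Theorem \ref{finite} shows that infinitely many $\aleph_n$ are weakly compact in $L$. If $0^\sharp$ exists, then every uncountable cardinal is weakly compact in $L$.

\section{Consecutive cardinals}

Reflection of subsets of $\omega_3 \cap \cof(\omega)$ at points of cofinality $\omega_1$ has been studied by Cox \cite{cox} and Zeman \cite{zeman}, and the case $\sigma = \tau$ of the next theorem is probably known. The Main Theorem requires the case $\sigma < \tau$.

\begin{thm}\label{adjacent}
Let $\sigma \le \tau < \lambda$ be regular cardinals. If $\refl(\lambda,\sigma)$ and $\refl(\lambda^+,\tau)$ both hold, then there is an inner model with a measurable cardinal.
\end{thm}

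\begin{proof}
Suppose not. Then the covering and global square theorems, as stated in Section 3, hold with the Dodd--Jensen core model $K$ in place of $L$; see \cite{DJ} for the first and \cite{welch,JZ} for the second. Note that $\lambda \ge \omega_2$. So by covering, every limit ordinal in $(\lambda,\lambda^+)$ of cofinality less than $\lambda$ is singular in $K$. For a limit ordinal $\varepsilon$, let $X_\varepsilon$ be the set of $K$-singular $\gamma \in (\lambda,\lambda^+)$ with $\ot(C_\gamma) = \varepsilon$. Its members have the same cofinality as $\varepsilon$. As in Lemma \ref{thin}, $X_\varepsilon$ reflects at no $K$-singular ordinal. So it can reflect below $\lambda^+$ only at ordinals of cofinality $\lambda$.

We claim that if $\cf(\varepsilon) = \sigma$, then $X_\varepsilon$ does not reflect below $\lambda^+$ at all. Suppose that it reflects at $\delta$, so that $\cf(\delta) = \lambda$. Let $c : \lambda \to \delta$ be increasing, continuous, and cofinal. Then $c^{-1}[X_\varepsilon] \cap \cof(\sigma)$ is stationary in $\lambda$, and so reflects at some $i < \lambda$. But then $X_\varepsilon$ reflects at $c(i)$, whose cofinality is less than $\lambda$. This proves the claim.

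By Fodor's lemma, $X_\eta$ is stationary for some $\eta$ of cofinality $\tau$. It reflects at some $\delta < \lambda^+$, and $\cf(\delta) = \lambda$. By the claim, $\sigma < \tau$. Fix a club $e \subseteq \eta$ of order type $\tau$, and let
$$
Y := \bigcup \{ X_\varepsilon : \varepsilon \in e \cap \cof(\sigma) \}.
$$
For $\gamma \in X_\eta$ and $\varepsilon \in e \cap \cof(\sigma)$, the $\varepsilon$-th member of $C_\gamma$ is in $X_\varepsilon$ by coherence, provided that it is above $\lambda$. Since $e \cap \cof(\sigma)$ is stationary in $\eta$, $Y$ reflects at every $\gamma \in X_\eta$. Every club of $\delta$ has a limit point in $X_\eta$, so $Y$ reflects at $\delta$. But $Y$ is a union of $\tau$ sets and $\tau < \cf(\delta)$. So one of these sets reflects at $\delta$, contradicting the claim.
\end{proof}

If $n$ and $n+1$ are both in $A$, then $\Phi_{A,k}$ implies $\refl(\aleph_n,\aleph_{n-2})$ and $\refl(\aleph_{n+1},\aleph_{n-1})$. So Theorem \ref{adjacent} gives part (3), and the proof of the Main Theorem is complete. We leave open the exact consistency strength in this case, even for $A = \{ 2,3 \}$.

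\begin{thebibliography}{99}

\bibitem{abraham} U. Abraham, \emph{Aronszajn trees on $\aleph_2$ and $\aleph_3$}, Ann. Pure Appl. Logic 24 (1983).

\bibitem{cox} S. Cox, \emph{Covering theorems for the core model, and an application to stationary set reflection}, Ann. Pure Appl. Logic 161 (2009).

\bibitem{cummings} J. Cummings, \emph{Iterated forcing and elementary embeddings}, in Handbook of Set Theory, Springer, 2010.

\bibitem{eight} J. Cummings, S.-D. Friedman, M. Magidor, A. Rinot, and D. Sinapova, \emph{The eightfold way}, J. Symb. Log. 83 (2018).

\bibitem{devlin} K. Devlin, \emph{Constructibility}, Springer, 1984.

\bibitem{DJ} A. Dodd and R. Jensen, \emph{The covering lemma for $K$}, Ann. Math. Logic 22 (1982).

\bibitem{DJS} H.-D. Donder, R. Jensen, and L. Stanley, \emph{Condensation-coherent global square systems}, in Recursion Theory, Proc. Sympos. Pure Math. 42, 1985.

\bibitem{FM} M. Foreman and M. Magidor, \emph{Mutually stationary sequences of sets and the non-saturation of the non-stationary ideal on $P_\kappa(\lambda)$}, Acta Math. 186 (2001).

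\bibitem{FL} S.-D. Friedman and M. Levine, \emph{Patterns of stationary reflection}, preprint.

\bibitem{GK} T. Gilton and J. Krueger, \emph{A note on the eightfold way}, arXiv:1901.02940.

\bibitem{GLS} T. Gilton, M. Levine, and \v S. Stejskalov\'a, \emph{Trees and stationary reflection at double successors of regular cardinals}, arXiv:2103.15728.

\bibitem{hamkins} J. D. Hamkins, \emph{Extensions with the approximation and cover properties have no new large cardinals}, Fund. Math. 180 (2003).

\bibitem{HS} L. Harrington and S. Shelah, \emph{Some exact equiconsistency results in set theory}, Notre Dame J. Formal Logic 26 (1985).

\bibitem{jakob} H. Jakob, \emph{Disjoint stationary sequences on an interval of cardinals}, arXiv:2309.01986.

\bibitem{jensen} R. Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic 4 (1972).

\bibitem{JZ} R. Jensen and M. Zeman, \emph{Smooth categories and global $\Box$}, Ann. Pure Appl. Logic 102 (2000).

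\bibitem{kunen} K. Kunen, \emph{Saturated ideals}, J. Symb. Log. 43 (1978).

\bibitem{mitchell} W. Mitchell, \emph{Aronszajn trees and the independence of the transfer property}, Ann. Math. Logic 5 (1972).

\bibitem{SZ} R. Schindler and M. Zeman, \emph{Fine structure}, in Handbook of Set Theory, Springer, 2010.

\bibitem{shelah} S. Shelah, \emph{Reflecting stationary sets and successors of singular cardinals}, Arch. Math. Logic 31 (1991).

\bibitem{unger} S. Unger, \emph{Fragility and indestructibility II}, Ann. Pure Appl. Logic 166 (2015).

\bibitem{welch} P. Welch, \emph{Combinatorial principles in the core model}, D.Phil. thesis, Oxford, 1979.

\bibitem{zeman} M. Zeman, \emph{Two upper bounds on consistency strength of $\neg \Box_{\aleph_\omega}$ and stationary set reflection at two successive $\aleph_n$}, Notre Dame J. Formal Logic 58 (2017).

\end{thebibliography}

\end{document}
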